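# A short proof that tame expansions of the semibounded reals define no new smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriou and Savatovsky proved that an expansion of $\mathbb R_{sbd}$ by a zero-dimensional set satisfying their conditions (DP) and (DIM) defines no new smooth functions. We give a direct, elementary proof. A Wronskian argument produces one polynomial equation for the function. Linear automorphisms of an elementary extension then show that the graph is bounded modulo the translations preserving that equation. The proof applies to arbitrary expansions of $\mathbb R_{sbd}$ and needs only half of (DP).

## 1. The theorem

Let
$$\mathcal R=\mathbb R_{sbd}=\langle \mathbb R,<,+,(x\mapsto\lambda x)_{\lambda\in\mathbb R},\ \cdot|_{[0,1]^2}\rangle,$$
where restricted multiplication is named by its graph. Let $\mathcal M$ be an expansion of $\mathcal R$. Unqualified, *definable* means definable in $\mathcal M$. Parameters are always allowed.

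The *dimension* of a nonempty subset of $\mathbb R^n$ is the largest $k$ such that some projection onto $k$ coordinates has nonempty interior. In particular, a finite product of zero-dimensional sets is zero-dimensional. The following conditions are from [1].

* **(DP)(I).** Every definable set has the form $\bigcup_{t\in S}Y_t$, where $(Y_t)_{t\in\mathbb R^m}$ is an $\mathcal R$-definable family and $S\subseteq\mathbb R^m$ is definable of dimension $0$.
* **(DP)(II).** Every nonempty definable set contains a relatively open $\mathcal R$-definable cell of the same dimension.
* **(DIM).** For every $\mathcal R$-definable family $(Y_t)$ and every definable set $S$ of indices with $\dim S=0$, we have $\dim\bigcup_{t\in S}Y_t=\max_{t\in S}\dim Y_t$.

**Theorem.** *Let $\mathcal M$ be any expansion of $\mathcal R$ satisfying (DP)(I) and (DIM). Let $X\subseteq\mathbb R^n$ be open and $\mathcal R$-definable. Then every definable $C^\infty$ function $f:X\to\mathbb R$ is $\mathcal R$-definable.*

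### Previous work

This is the main theorem of Eleftheriou and Savatovsky [1, Theorem 1.7]. They assume in addition that (DP)(II) holds and that $\mathcal M=\langle\mathcal R,P\rangle$ for a zero-dimensional $P\subseteq\mathbb R$. Their proof has three stages.

1. They show that $f$ is semialgebraic. They transfer the hypotheses to a field on a bounded interval, apply the main theorem of their earlier paper [2], and globalize using Nash manifolds.
2. They show that $\mathcal M$ defines no global field. This uses the Friedman–Miller theorem on sparse sets [3] and the structure theory of semibounded sets [4].
3. They apply Peterzil's classification of reducts of the real field [5].

Savatovsky [6, 7] later gave extensions, which rely on this proof. I know of no other proof.

### What is new

The proof below uses none of those results, and it removes the two extra hypotheses. Its inputs are textbook facts: Gauss's lemma, the Baire category theorem, first-order compactness, the Tarski–Seidenberg theorem, and cell decomposition [8]. By Tarski–Seidenberg, $\mathcal R$-definable sets are semialgebraic, so $\mathcal R$ is o-minimal.

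Sections 2–4 contain the whole proof. Section 5, which the proof does not need, discusses the intermediate results of [1].

Some ingredients have antecedents. Lemma 1 adapts the classical Wronskian test for linear dependence. The density phenomenon in Lemma 2 is studied much more generally by Walsberg [9], and the last step of that lemma is a trick from the proof of [1, Lemma 4.4]. Automorphisms fixing the finite elements are a familiar tool in the study of semibounded sets, which began with [10]. The final cell decomposition argument is standard; compare [2, Lemma 3.10].

## 2. One equation for the whole graph

Let $X\subseteq\mathbb R^n$ be nonempty, open and connected, and let $f:X\to\mathbb R$ be $C^\infty$. For $H\in\mathbb R[x,y]$, where $x=(x_1,\dots,x_n)$, put $\widehat H(x)=H(x,f(x))$. For $a\in X$ put
$$I_a=\{H\in\mathbb R[x,y]:\ \partial^\alpha\widehat H(a)=0\text{ for all }\alpha\in\mathbb N^n\}.$$
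Degree always means total degree.

**Lemma 1.** *Let $d\in\mathbb N$. Suppose that, for a dense set of points $a\in X$, the ideal $I_a$ contains a nonzero polynomial of degree at most $d$. Then there is a nonzero polynomial $Q$ such that $I_a=(Q)$ for every $a\in X$.*

*Proof.* The hypothesis holds at every $a\in X$. Indeed, take $a_j\to a$ and polynomials in $I_{a_j}$ of degree at most $d$ whose coefficient vectors have norm $1$. A subsequence converges, and its limit lies in $I_a$.

The ideal $I_a$ is the kernel of the Taylor series homomorphism into the domain $\mathbb R[[x-a]]$, so it is prime. It therefore contains an irreducible polynomial $Q_a$ of degree at most $d$. Clearly $I_a\cap\mathbb R[x]=0$. If some $H\in I_a$ were not a multiple of $Q_a$, the two would be coprime in $\mathbb R(x)[y]$ by Gauss's lemma. Clearing denominators in a Bézout identity would then give a nonzero element of $I_a\cap\mathbb R[x]$. Hence $I_a=(Q_a)$.

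Let $Q$ be one of the $Q_a$ of largest degree, say $e$. Since $Q$ is irreducible,
$$A:=\{b\in X:Q\in I_b\}=\{b\in X:I_b=(Q)\}.$$
This set is nonempty and closed in $X$, so it suffices to show that it is open.

Fix $b\in A$, and extend $Q$ to a basis $Q,H_1,\dots,H_k$ of the polynomials of degree at most $e$. The only elements of $I_b$ of degree at most $e$ are the scalar multiples of $Q$. So the Taylor series of $\widehat H_1,\dots,\widehat H_k$ at $b$ are linearly independent. Hence, for suitable $\alpha_1,\dots,\alpha_k$, the matrix
$$N(x)=\big(\partial^{\alpha_i}\widehat H_j(x)\big)_{i,j}$$
is invertible at $b$, and thus on an open ball $U\subseteq X$ around $b$.

For $c\in U$, no nonzero linear combination of the $H_j$ lies in $I_c$. Since $\deg Q_c\le e$, some scalar multiple of $Q_c$ therefore has the form $Q+\sum_j u_j(c)H_j$. This says that
$$\partial^\alpha\widehat Q+\sum_j u_j\,\partial^\alpha\widehat H_j=0\quad\text{on }U,\text{ for every }\alpha.\tag{1}$$
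By Cramer's rule for the equations indexed by $\alpha_1,\dots,\alpha_k$, the vector $u=(u_j)$ is smooth and $u(b)=0$.

Differentiate (1) with respect to $x_\nu$, and subtract the instance of (1) with $\partial_\nu\partial^\alpha$ in place of $\partial^\alpha$. Taking $\alpha=\alpha_1,\dots,\alpha_k$ gives $N\,\partial_\nu u=0$. So $u$ is constant on $U$, hence zero, and $U\subseteq A$. ∎

## 3. Translating the graph along itself

In this section $\mathcal M$ satisfies (DIM).

**Lemma 2.** *Let $S\subseteq\mathbb R^m$ be definable of dimension $0$, let $\lambda:\mathbb R^m\to\mathbb R$ be linear, and let $K>0$. Then $\lambda(S)+[-K,K]\neq\mathbb R$.*

*Proof.* Put $D=\lambda(S)$, and suppose that $D+[-K,K]=\mathbb R$. For a nonempty open interval $J$, the set
$$U_J=\{\gamma\in\mathbb R:\ \gamma a-b\in J\text{ for some }a,b\in D\}$$
is open. It is also dense. Given $\gamma_0\in\mathbb R$ and $u\in J$, take a large positive $a\in D$, and then $b\in D$ with $|\gamma_0a-u-b|\le K$. The number $(b+u)/a$ lies in $U_J$ and is within $K/a$ of $\gamma_0$.

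By Baire's theorem, some $\gamma$ lies in $U_J$ for all $J$ with rational endpoints. Thus $A=\gamma D-D$ is dense. It is a linear image of $S\times S$, so (DIM), applied to a family of singletons, gives $\dim A=0$. Hence $A\times(\mathbb R\setminus A)$ has dimension $0$. But the union of the finite sets $\{s,t\}$ over $(s,t)\in A\times(\mathbb R\setminus A)$ is $\mathbb R$. This contradicts (DIM). ∎

Write $\|\cdot\|$ for the maximum norm.

**Lemma 3.** *Let $S\subseteq\mathbb R^m$ be definable of dimension $0$, and let $\Gamma\subseteq\mathbb R^k$ be definable in $\langle\mathcal R,S\rangle$. Let $\ell$ be a linear form such that $\ell(\Gamma)$ contains a half-line. Then there is $v\in\mathbb R^k$ with $\ell(v)=1$ such that, for every real $r>0$,*
$$\exists p\in\Gamma\ \ \forall q\in\Gamma\ \ \forall\varepsilon\quad\big(\|q-p\|<r\ \wedge\ |\varepsilon|<r\ \Longrightarrow\ q+\varepsilon v\in\Gamma\big).\tag{2}$$

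*Proof.* After translating $S$, we may assume that $0\in S$. Consider the sets
$$\lambda(S^j)+[-K,K]\qquad(j\ge1,\ K>0,\ \lambda:\mathbb R^{mj}\to\mathbb R\text{ linear}).$$
By Lemma 2, none of them is $\mathbb R$. Since $0\in S$, any two are contained in a third. By compactness, some elementary extension of $\langle\mathcal R,S\rangle$ has an element $\omega$ outside the interpretations of all these sets. We mark interpretations in this extension with a star.

The universe $\mathbb R^*$ is an ordered real vector space. Let $O$ be its subspace of *finite* elements, those bounded in absolute value by a real number. Let $E$ be the real span of $O$ and the coordinates of all points of $S^*$. The choice of $\omega$ says exactly that $\omega\notin E$. In particular $\omega$ is infinite. After replacing it by $-\omega$ if necessary, we have $\omega=\ell(p)$ for some $p\in\Gamma^*$.

Choose an $\mathbb R$-linear map $\varphi:\mathbb R^*\to\mathbb R$ with $\varphi(E)=0$ and $\varphi(\omega)=1$. Applying $\varphi$ coordinatewise, put $v=\varphi(p)\in\mathbb R^k$. Then $\ell(v)=1$. For $\varepsilon\in O$ define
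$$\sigma_\varepsilon:\mathbb R^*\to\mathbb R^*,\qquad\sigma_\varepsilon(z)=z+\varphi(z)\,\varepsilon.$$
This map is an automorphism of the extension, for the following reasons.

* It is $\mathbb R$-linear, with inverse $\sigma_{-\varepsilon}$.
* It preserves signs, because it fixes finite elements and moves infinite elements by finite amounts.
* It fixes $E$ pointwise. So it preserves $S^*$ and the graph of restricted multiplication, which consist of tuples from $E$.

It also fixes all real parameters, so it preserves $\Gamma^*$.

If $q\in\Gamma^*$ and $q-p\in O^k$, then $\varphi(q)=v$, and so $q+\varepsilon v=\sigma_\varepsilon(q)\in\Gamma^*$. Thus (2) holds in the extension. For fixed real $r$ and $v$, statement (2) is first-order, because multiplication by each coordinate of $v$ is in the language. Hence it holds in $\langle\mathcal R,S\rangle$. ∎

## 4. Proof of the theorem

The set $X$ has finitely many connected components, each open and $\mathcal R$-definable. So we may assume that it is nonempty and connected. Let $\Gamma\subseteq\mathbb R^{n+1}$ be the graph of $f$, and write $\Gamma=\bigcup_{t\in S}Y_t$ as in (DP)(I). In particular, $\Gamma$ is definable in $\langle\mathcal R,S\rangle$.

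**Step 1: the equation.** The family $(Y_t)$ is semialgebraic. So whether $z\in Y_t$ is determined by the signs of finitely many polynomials $F_i(t,z)$. For $t\in S$, let $H_t$ be the product of those $F_i(t,\cdot)$ that are not the zero polynomial. Then $H_t\ne0$, and its degree is bounded independently of $t$.

Near a point where $H_t$ does not vanish, the signs of all the $F_i(t,\cdot)$ are constant. Since $Y_t\subseteq\Gamma$ has empty interior, $H_t$ must vanish on $Y_t$. Therefore $\widehat H_t$ vanishes on $\pi(Y_t)$, where $\pi$ is the projection onto the first $n$ coordinates.

Every nonempty open box $B\subseteq X$ equals $\bigcup_{t\in S}(B\cap\pi(Y_t))$. By (DIM), one of these sets has an interior point $a$, and then $H_t\in I_a$. Lemma 1 now gives a nonzero polynomial $Q$ with $I_a=(Q)$ for all $a\in X$. In particular, $Q$ vanishes on $\Gamma$.

**Step 2: boundedness modulo translations.** Consider the linear subspace
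$$W=\{v\in\mathbb R^{n+1}:\ \partial_vQ\text{ is the zero polynomial}\},$$
where $\partial_v$ is the directional derivative. We claim that every linear form $\ell$ vanishing on $W$ is bounded on $\Gamma$.

Otherwise the connected set $\ell(\Gamma)$ contains a half-line. Take $v$ and $p=(a,f(a))$ from Lemma 3, with $r=1$. For $x$ near $a$ and $|\varepsilon|<1$, we have
$$Q\big((x,f(x))+\varepsilon v\big)=0.$$
Differentiating at $\varepsilon=0$ shows that $\partial_vQ\in I_a=(Q)$. Since differentiation lowers the degree, $\partial_vQ=0$. So $v\in W$, which contradicts $\ell(v)=1$.

**Step 3: definability.** Let $\rho$ be the orthogonal projection of $\mathbb R^{n+1}$ onto $W^\perp$. Then $Q\circ\rho=Q$. By Step 2, applied to the coordinates of $\rho$, there is $K>0$ such that
$$\Gamma\subseteq Z:=\{z\in\mathbb R^{n+1}:\ \|\rho(z)\|\le K,\ Q(\rho(z))=0\}.$$
By rescaling and changing signs, $\mathcal R$ defines multiplication on every bounded square, and hence every polynomial on every bounded box. So $Z$ is $\mathcal R$-definable. It has empty interior, because $Q$ vanishes on it.

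Take a cell decomposition of $\mathbb R^{n+1}$ in $\mathcal R$ that partitions $Z$ and $X\times\mathbb R$. Let $C\subseteq X$ be an open cell of the induced decomposition of $\mathbb R^n$. Over $C$, the set $Z$ is a finite union of disjoint graphs of continuous $\mathcal R$-definable functions. Since $f$ is continuous and $C$ is connected, $f|_C$ is one of them.

These finitely many cells $C$ have dense union in $X$. By continuity, $\Gamma$ is the closure in $X\times\mathbb R$ of the union of the graphs of the $f|_C$. Hence $\Gamma$ is $\mathcal R$-definable. ∎

## 5. Remarks on the intermediate results of [1]

### Semialgebraicity

Step 1 uses only (DP)(I), (DIM), and the fact that the family $(Y_t)$ is semialgebraic. Follow it by the cell decomposition argument of Step 3, carried out in the real field with $Z=\{Q=0\}$. This reproves [1, Theorem 1.5] and [2, Theorem 1.4] over $\mathbb R$, without (DP)(II). Those two results are also stated over other real closed fields. The main theorem does not involve that case, and I do not treat it.

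### Semiboundedness

In [1], a structure on $\mathbb R$ is called *semibounded* if it defines no ordered field with domain $\mathbb R$ and order $<$. Let $\mathbb R_{vec}$ be $\mathcal R$ without restricted multiplication.

**Corollary.** *Let $\mathcal R'$ be an expansion of $\mathbb R_{vec}$ by bounded relations. Let $P\subseteq\mathbb R$ have dimension $0$, and suppose that $\langle\mathcal R',P\rangle$ satisfies (DIM) for $\mathcal R'$-definable families. Then it defines no bounded injective function on a half-line. In particular, it is semibounded.*

*Proof.* Lemmas 2 and 3 hold for $\mathcal R'$ with the same proofs, since $\sigma_\varepsilon$ preserves every bounded relation of $\mathcal R'$. Let $g$ be a bounded definable function on a half-line. Apply Lemma 3 to its graph, with $S=P$ and $\ell$ the first coordinate. We obtain $v=(1,c)$ such that $g$ is affine with slope $c$ on arbitrarily long intervals. Boundedness forces $c=0$, so $g$ is not injective.

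In an ordered field on $(\mathbb R,<)$, inversion is bounded and injective on the half-line above the identity element. So no such field is definable. ∎

By [4, Fact 1.6], every semibounded o-minimal expansion of $\mathbb R_{vec}$ is generated over $\mathbb R_{vec}$ by its bounded definable sets. The corollary therefore gives [1, Proposition 1.6] whenever all real scalars are definable. That proposition is stated for every semibounded o-minimal expansion of $\langle\mathbb R,<,+\rangle$, but it fails in that generality.

**Example.** Let $\mathcal R_0=\langle\mathbb R,<,+,\cdot|_{[0,1]^2}\rangle$. It is o-minimal and semibounded, being a reduct of $\mathcal R$, and it defines all bounded semialgebraic sets. Let
$$P=\{k+2^{-k}:k=1,2,\dots\}.$$

*The structure $\langle\mathcal R_0,P\rangle$ is not semibounded.* The gap in $P$ after $k+2^{-k}$ has length $1-2^{-k-1}$, so the map $k\mapsto2^{-k}$ is definable. Hence so is the decreasing bijection
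$$[1,\infty)\to(0,\tfrac12],\qquad k+u\mapsto2^{-k}(1-u/2)\quad(0\le u<1).$$
Two copies of it give a definable increasing bijection $\mathbb R\to(-1,1)$. Pulling back a semialgebraic ordered field structure on $(-1,1)$ gives a definable ordered field on $\mathbb R$.

*It nevertheless satisfies (DIM).* Consider the increasing homeomorphism
$$\theta:\mathbb R\to(0,\infty),\qquad\theta(k+u)=2^k(1+u)\quad(k\in\mathbb Z,\ 0\le u<1).$$
It sends $P$ to $\{2^k+1:k\ge1\}$, and restricted multiplication to a semialgebraic relation. The transported sum of $2^k(1+u)$ and $2^l(1+w)$ is $2^{k+l}(1+u+w)$ if $u+w<1$, and $2^{k+l+1}(u+w)$ otherwise. So the transported structure is definable in $\langle\mathbb R,<,+,\cdot,2^{\mathbb Z}\rangle$.

By van den Dries [11], every subset of $\mathbb R$ definable there has interior or is countable. Thus every zero-dimensional set definable in $\langle\mathcal R_0,P\rangle$ is countable. Since a semialgebraic set with empty interior is nowhere dense, Baire's theorem, applied to coordinate projections, gives (DIM).
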